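# Sharp depth thresholds for causal self-attention: recency, primacy and the lost middle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study causal softmax attention for $N$ tokens on a sphere, with identity value matrices and arbitrary bounded, depth-dependent query and key matrices. For independent uniform tokens in dimension at least polylogarithmic in $N$, we prove three facts.

- No middle token is retrieved at any depth.
- The last token is forgotten by depth $(\frac14+o(1))\log N$, and this is sharp for weak scores.
- All tokens collapse onto the first one at depth $(1+o(1))\log N$, and not earlier, whatever the weights.

For independent tokens in a spherical cap, in any dimension, the mean-field approximation holds up to depth $\log N$ and breaks down in a window of width $O(\sqrt{\log N})$. The main tool compares the nonlinear attention rollout with the content-free rollout, uniformly in depth, context length and dimension.

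## 1. Introduction

### 1.1 The model

A prompt is a sequence $\xi_1,\dots,\xi_N\in\mathbb S^{d-1}$. The tokens start at $x_j(0)=\xi_j$ and evolve with the depth $t$ by
$$
\dot x_j=m_j-r_jx_j,\qquad m_j=\sum_kA_{jk}x_k,\qquad r_j=\langle m_j,x_j\rangle, \tag{1}
$$
where
$$
A_{jk}=\frac{P_{jk}\mathcal K_t(x_j,x_k)}{\sum_lP_{jl}\mathcal K_t(x_j,x_l)},\qquad \mathcal K_t(x,y)=\int e^{\langle Bx,y\rangle}\,\nu_t(dB).
$$
Here $B=\beta K^\top Q$ is the score matrix. The family $(\nu_t)$ is any deterministic measurable family of probability measures on $\{\|B\|_{\rm op}\le b\}$, and may depend on $N$ and $d$.

The stochastic matrix $P$ encodes the mask and the positional bias. Except in Theorem 2 and Section 2, it is the causal ALiBi matrix
$$
P_{11}=1,\qquad P_{jk}=\frac{e^{\lambda k/N}\mathbf 1_{k<j}}{\sum_{l<j}e^{\lambda l/N}}\quad(j\ge2), \tag{2}
$$
with $\lambda\in\mathbb R$ fixed. This is the general self-attention model of Duerinckx, Geshkovski and Rossi [6], with identity value matrices. Throughout, $L=\log N$.

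For i.i.d. tokens, the mean-field trajectories solve the McKean–Vlasov equation
$$
\dot{\tilde x}_j=\tilde m_j-\tilde r_j\tilde x_j,\qquad \tilde m_j=\frac{\int\mathcal K_t(\tilde x_j,y)\,y\,\mu_t(dy)}{\int\mathcal K_t(\tilde x_j,y)\,\mu_t(dy)},\qquad \tilde r_j=\langle\tilde m_j,\tilde x_j\rangle, \tag{3}
$$
with $\tilde x_j(0)=\xi_j$ and $\mu_t=\operatorname{Law}(\tilde x_j(t))$. The coefficients are Lipschitz, so this equation is well posed [15]. The $\tilde x_j$ are i.i.d.

### 1.2 Previous results

Language models use the two ends of a prompt better than its middle [12]. The mathematical question is which input tokens survive in the output $x_N(t)$, and at which depths. It has been studied in three regimes.

**Bounded depth.** The paper [6] treats a reduced model on the circle, without softmax normalization. Under a smallness condition on $t$, it proves that the $O(1/N)$ correction to the retrieval score is U-shaped. Its error bounds grow like $e^{Ct}$, and it leaves the softmax model open.

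**Fixed $N$ and infinite depth.** Karagodin, Polyanskiy and Rigollet [9] prove that almost every prompt collapses onto its first token, without a rate. See also [14], and [13, 17] for other value matrices. Wu et al. [16, Theorem 4.1] and Herasimchyk et al. [8, Theorem 5.5] prove that the attention rollout concentrates on the first token. Their rate is $O(1/N)$, so these bounds give collapse only at depths of order at least $N$.

**Content-free attention.** Chowdhury [5] solves the linear model with uniform causal attention. Herasimchyk et al. [8] observe that content-free rollouts closely match measured token influence in trained ALiBi models.

For unmasked attention, clustering in a hemisphere and in high dimension is studied in [7], and logarithmic time scales in [3]. I know of no earlier result that identifies the collapse depth of nonlinear causal attention.

### 1.3 Results

**Theorem 1 (isotropic prompts).** Fix $b\ge0$ and $\lambda\in\mathbb R$. Put $c_b=1/4$ if $b\le1/24$, and $c_b=e^{-2b}/4$ otherwise. There are $C,c>0$, depending only on $b$ and $\lambda$, with the following property.

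Let $\varepsilon>0$, $N\ge N_0(b,\lambda,\varepsilon)$ and $d\ge L^{80}$. Let the $\xi_i$ be independent and uniform on $\mathbb S^{d-1}$. With probability at least $1-CL^{-1/2}$, all of the following hold.

**(i) The middle is lost at every depth.** For all $i\neq j$,
$$
\sup_{t\ge0}|\langle x_j(t),\xi_i\rangle|\le C\frac{(1+\log i)^2}{\sqrt i}+\frac C{L^2}.
$$

**(ii) Primacy has a cutoff at depth $\log N$.**
$$
\begin{aligned}
\max_j|x_j(t)-\xi_1|&\le CL^{-2}&&\text{for all }t\ge L+L^{0.9},\\
|x_N(t)-\xi_1|&\ge c&&\text{for all }t\le L-L^{0.9}.
\end{aligned}
$$

**(iii) Recency ends by depth $\frac14\log N$.**
$$
\begin{aligned}
|x_N(t)-\xi_N|&\le\varepsilon&&\text{for all }t\le(c_b-\varepsilon)L,\\
|\langle x_N(t),\xi_N\rangle|&\le\varepsilon&&\text{for all }t\ge(\tfrac14+\varepsilon)L.
\end{aligned}
$$

These effects are of order one. Each end of the prompt is reproduced almost exactly in its own range of depths, while every middle token stays almost orthogonal to the output forever. Parts (i) and (ii) need no smallness assumption, and the threshold in (ii) does not depend on the weights.

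The next theorem explains this independence. Along a trajectory, (1) is a linear equation $\dot x=\mathcal Lx$, where $\mathcal L=A-\operatorname{diag}(r)$. Let $W(t,s)$ be its propagator, and put $W(t)=W(t,0)$. The entries of $W$ are nonnegative, and
$$
x_j(t)=\sum_iW_{ji}(t)\,\xi_i. \tag{4}
$$
Thus $W$ is the exact attention rollout [1], including the residual connection and the normalization. Its content-free counterpart is $e^{t(P-I)}$.

**Theorem 2 (content cannot override position).** Let $P$ be any stochastic matrix. Suppose that $\langle\xi_i,w\rangle\ge\alpha>0$ for all $i$ and some unit vector $w$. There is $C=C(b,\alpha)\ge1$ such that, for all $t$, all $j$ and all $S\subset\{1,\dots,N\}$,
$$
C^{-1}p^{C}\le\sum_{i\in S}W_{ji}(t)\le Cp^{1/C},\qquad p=\sum_{i\in S}\big(e^{t(P-I)}\big)_{ji}.
$$

The constant does not depend on $t$, $N$, $d$ or $P$. A layer-by-layer comparison would lose a factor $e^{Ct}$.

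**Theorem 3 (lifespan of the mean-field limit).** Let $P$ be given by (2), and let $d\ge2$ be arbitrary. Suppose all tokens lie in the cap $\{\langle x,w\rangle\ge\alpha\}$, where $\alpha>0$. There are $C,c>0$, depending only on $b,\lambda,\alpha$, such that the following hold.

(i) For every such prompt and every $t\ge L$,
$$
\max_j|x_j(t)-\xi_1|\le Ce^{-c(\sqrt t-\sqrt L)^2}.
$$

(ii) If the tokens are i.i.d., there is a deterministic $x_\infty$ with $|\tilde x_j(t)-x_\infty|\le Ce^{-ct}$ for all $t$. For every $t\le L$,
$$
\mathrm E|x_N(t)-\tilde x_N(t)|\le Ce^{-c(\sqrt L-\sqrt t)^2}.
$$

So the output switches from the deterministic point $x_\infty$ to the random point $\xi_1$ at depth $L+O(\sqrt L)$. The cap cannot be replaced by a closed hemisphere, since the prompt $(\xi,-\xi,\dots,-\xi)$ is stationary.

**Scope.** Depth is continuous, the value matrices are the identity, and there are no feed-forward layers. Theorem 1 does not cover uniform prompts in fixed dimension. For $b>1/24$, the end of recency is only bracketed. The numbers $80$, $0.9$ and $1/24$ are not optimized.

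**Method.** We follow attention backwards through the layers as a Markov chain. Content can steer this chain only where it sees differing tokens, and the geometry of the sphere limits how much of this can happen along a path. The argument is a jump-process relative of ideas from BMO martingales [10] and martingales in a hemisphere [11].

A long isotropic prompt need not lie in any hemisphere. We show that the dynamics creates one: at depth $t$, the tokens $j\le e^{3t/2}$ lie in a common hemisphere, with margin at least of order $(1+\log j)^{-3/4}$. The lower bound in Theorem 1(ii) relies on the exponent $3/4$ being less than $1$.

**Conventions.** The constants $C,c$ may change from line to line, and $|\cdot|$ is the Euclidean norm. Differential inequalities hold almost everywhere. A maximum of finitely many absolutely continuous functions has, almost everywhere, the derivative of any function attaining it.

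## 2. A change of measure that is uniform in depth

In this section $P$ is any stochastic matrix. Since the tokens are unit vectors,
$$
1-r_j=\tfrac12\sum_kA_{jk}|x_k-x_j|^2\ge0. \tag{5}
$$
By a *solution* we mean a solution of $\dot h=\mathcal Lh$. We use three standard facts.

**Minimum principle.** If $h$ is a nonnegative solution, then $\min_kh_k$ is nondecreasing, by (5). For causal $P$, the same holds for $\min_{k\le j}h_k$.

**Duhamel bound.** Let $H$ be a positive solution. Let $u$ be scalar- or vector-valued, with $\dot u=\mathcal Lu+f$ and $u(0)=0$. Since $W(t,s)\ge0$ and $W(t,s)H(s)=H(t)$,
$$
|f_k(s)|\le\varphi(s)H_k(s)\ \text{ for all }k,s\quad\Longrightarrow\quad|u_j(t)|\le H_j(t)\int_0^t\varphi. \tag{6}
$$
The same holds for one-sided bounds. For causal $P$, only the indices $k\le j$ matter.

**Feynman–Kac formula.** Fix $(t,j)$. Let $(Y_s)_{0\le s\le t}$ start at $j$ and be updated at the rings of a rate-one Poisson clock. At a ring at time $s$, it moves from $k$ to $l$ with probability $A_{kl}(t-s)$ under the law $\mathbb A$, and with probability $P_{kl}$ under the law $\mathbb P$. The prompt is fixed here. Put
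$$
\mathcal E_s=\int_0^s\big(1-r_{Y_{s'}}(t-s')\big)\,ds'.
$$
Then
$$
W_{ji}(t,s)=\mathbb E_{\mathbb A}\big[e^{\mathcal E_{t-s}};\,Y_{t-s}=i\big]\ge\mathbb A(Y_{t-s}=i). \tag{7}
$$

**Lemma 4.** There is $\kappa=\kappa(b)>0$ with the following property. Let $\tau\le t$ be a stopping time. Suppose a solution $h$ satisfies $0<\alpha\le h_{Y_s}(t-s)\le1$ for all $s\le\tau$. Then every event $G$ determined by time $\tau$ satisfies
$$
\mathbb A(G)\le\frac4\alpha\,\mathbb P(G)^\kappa,\qquad \mathbb E_{\mathbb A}[e^{\mathcal E_\tau};G]\le\frac4\alpha\,\mathbb P(G)^{\kappa\alpha/3}.
$$

*Proof.* Under $\mathbb A$, the process $e^{(1+\alpha/2)\mathcal E_s}\big(h_{Y_s}(t-s)-\alpha/2\big)$ has drift
$$
e^{(1+\alpha/2)\mathcal E_s}\,(1-r)\,\big[(1+\alpha/2)(h-\alpha/2)-h\big].
$$
The drift is nonpositive while $h\le1$. Optional stopping gives
$$
\mathbb E_{\mathbb A}\,e^{(1+\alpha/2)\mathcal E_\tau}\le2/\alpha. \tag{8}
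$$

The kernel $\mathcal K_t$ takes values in $[e^{-b},e^b]$ and is $be^b$-Lipschitz in each variable. Comparing $\mathcal K_t(x_k,x_l)$ with $\mathcal K_t(x_k,x_k)$, we get, whenever $P_{kl}>0$,
$$
|A_{kl}/P_{kl}-1|\le C\Big(|x_l-x_k|+\sum_iP_{ki}|x_i-x_k|\Big).
$$
By (5), there is therefore $\Gamma=\Gamma(b)$ such that
$$
\sum_l\frac{(A_{kl}-P_{kl})^2}{P_{kl}}+\sum_l\frac{(A_{kl}-P_{kl})^2}{A_{kl}}\le\Gamma(1-r_k). \tag{9}
$$

Let $Z_s$ be the density of $\mathbb A$ with respect to $\mathbb P$ up to time $s$. It is the product of the ratios $A_{kl}/P_{kl}$ over the rings. Under $\mathbb A$, its drift is $Z_s$ times the first sum in (9). Hence $Z_se^{-\Gamma\mathcal E_s}$ is an $\mathbb A$-supermartingale. For $y\ge0$,
$$
\begin{aligned}
\mathbb A(G)&\le\mathbb A(\mathcal E_\tau>y)+\mathbb A(Z_\tau e^{-\Gamma\mathcal E_\tau}>e^y)+e^{(\Gamma+1)y}\mathbb P(G)\\
&\le(2/\alpha+1)e^{-y}+e^{(\Gamma+1)y}\mathbb P(G).
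\end{aligned} \tag{10}
$$
Taking $\kappa=1/(\Gamma+2)$ and $e^{-y}=\mathbb P(G)^\kappa$ proves the first bound.

Hölder's inequality and (8) give $\mathbb E_{\mathbb A}[e^{\mathcal E_\tau};G]\le(2/\alpha)\mathbb A(G)^{\alpha/3}$. The second bound follows because $(4/\alpha)^{\alpha/3}\le2$. ∎

**Proof of Theorem 2.** The solution $h_j=\langle x_j,w\rangle$ stays in $[\alpha,1]$ by the minimum principle. Lemma 4 with $\tau=t$, together with (7), gives the upper bound.

For the lower bound, put $y_0=\log(4/\alpha)$. By (8), $\mathbb A(\mathcal E_t\le y_0)\ge1/2$. Lemma 4 then gives $\mathbb P(\mathcal E_t\le y_0)\ge(\alpha/8)^{1/\kappa}$, for every starting point $(t,j)$. The strong Markov property, applied when $\mathcal E$ reaches successive multiples of $y_0$, yields $\mathbb P(\mathcal E_t>y)\le Ce^{-cy}$.

By the second sum in (9), $Z_s^{-1}e^{-\Gamma\mathcal E_s}$ is a $\mathbb P$-supermartingale. Repeating (10) with the two laws exchanged gives
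$$
\mathbb P(G)\le Ce^{-cy}+e^{(\Gamma+1)y}\mathbb A(G).
$$
Optimizing in $y$ gives $\mathbb P(G)\le C\mathbb A(G)^c$. Take $G=\{Y_t\in S\}$ and use (7). ∎

## 3. The positional chain

From now on $P$ is given by (2). Thus
$$
c/j\le P_{jk},A_{jk}\le C/j\qquad(k<j). \tag{11}
$$
Let $\Lambda=e^{|\lambda|}$. Choose $q_k\in[1,\Lambda]$ proportional to $e^{\lambda k/N}$, and put $\sigma_j=\sum_{l<j}q_l$. For $j\ge2$, row $j$ of $P$ is the law of the index $k$ defined by
$$
\sigma_k<X\le\sigma_{k+1},\qquad X\text{ uniform on }(0,\sigma_j). \tag{12}
$$
For the chain started at $(t,j)$, we henceforth set
$$
\tau=\inf\{s:\log Y_s\ge\tfrac32(t-s)\}\le t. \tag{13}
$$
The chain is nonincreasing, so $Y_\tau=1$ implies $Y_t=1$.

**Lemma 5.** For $0<\theta<1$,
$$
\sum_kP_{jk}(\sigma_k+2\Lambda)^{-\theta}\le\frac{(\sigma_j+2\Lambda)^{-\theta}}{1-\theta}. \tag{14}
$$
Moreover, for real $k\ge1$,
$$
\mathbb P(Y_t\le k)\le\exp\Big(-\big(\sqrt{(\log(j/k)-C)_+}-\sqrt t\,\big)_+^2\Big), \tag{15}
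$$
$$
\mathbb P(Y_\tau\ne1)\le\exp\Big(-\big(\sqrt t-\sqrt{\log j+C}\,\big)_+^2\Big). \tag{16}
$$

*Proof.* Inequality (14) is trivial for $j=1$. For $j\ge2$ we have $\sigma_k+2\Lambda\ge X+\Lambda$ in (12), so it suffices to prove
$$
\int_0^\sigma(x+\Lambda)^{-\theta}dx\le\frac{\sigma(\sigma+2\Lambda)^{-\theta}}{1-\theta}.
$$
Both sides vanish at $\sigma=0$. Differentiate and divide by $(\sigma+2\Lambda)^{-\theta}$. The left side gives at most $1+\frac{\theta\Lambda}{\sigma+\Lambda}$. The right side gives the larger quantity $1+\frac{2\theta\Lambda}{(1-\theta)(\sigma+2\Lambda)}$.

By (14), $(\sigma_{Y_s}+2\Lambda)^{-\theta}e^{-s\theta/(1-\theta)}$ is a $\mathbb P$-supermartingale. With $y=\log(j/k)-C$, this gives
$$
\mathbb P(Y_t\le k)\le e^{-\theta y+t\theta/(1-\theta)}.
$$
When $0<t<y$, choose $1-\theta=\sqrt{t/y}$. This proves (15).

For every $\theta>0$, (12) gives $\sum_kP_{jk}\sigma_k^\theta\le\sigma_j^\theta/(1+\theta)$. Hence $\sigma_{Y_s}^\theta e^{s\theta/(1+\theta)}$ is a $\mathbb P$-supermartingale. On $\{Y_\tau\ne1\}$ we have $\sigma_{Y_\tau}\ge Y_\tau/2\ge e^{t-\tau}/2$. With $y=\log(2\Lambda j)$, optional stopping gives
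$$
\mathbb P(Y_\tau\ne1)\le e^{\theta y-t\theta/(1+\theta)}.
$$
When $t>y$, choose $1+\theta=\sqrt{t/y}$. This proves (16). ∎

**Proof of Theorem 3.** If $x=\sum_kW_kx_k$ and $y$ are unit vectors and $W_k\ge0$, then
$$
|x-y|\le2\sum_kW_k|x_k-y|. \tag{17}
$$
Indeed, the sum bounds $|x-(\sum_kW_k)y|$, and hence also $|1-\sum_kW_k|$. Part (i) follows from (4), (17), Theorem 2 with $S=\{2,\dots,N\}$, and (16).

For (ii), first consider the mean-field flow. It preserves the cap, by the minimum principle. In the coordinates $\hat x=x/\langle x,w\rangle$, its characteristics satisfy
$$
\frac{d\hat x}{dt}=\int\frac{\mathcal K_t(x,y)}{\int\mathcal K_t(x,\cdot)\,d\mu_t}\,\frac{\langle y,w\rangle}{\langle x,w\rangle}\,(\hat y-\hat x)\,\mu_t(dy).
$$
The coefficient of $\hat y-\hat x$ is at least $\alpha e^{-2b}$. Consider the interval spanned by a linear functional of $\hat x$ over $\operatorname{supp}\mu_t$. Each endpoint moves towards the mean at rate at least $\alpha e^{-2b}$ times its distance from the mean. These intervals are therefore nested and shrink exponentially. This gives $x_\infty$ and the bound on $|\tilde x_j-x_\infty|$.

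Next we use the standard coupling [15]. Put $u_j=\mathrm E|x_j-\tilde x_j|$. The Lipschitz bounds and a conditional variance estimate give
$$
u_j(t)\le C\int_0^t\big(u_j+(Pu)_j+j^{-1/2}\big).
$$
Since $\sum_kP_{jk}k^{-1/2}\le Cj^{-1/2}$, Grönwall's inequality gives $u_j(t)\le e^{C_1t}j^{-1/2}$.

Put $\Delta=(\sqrt L-\sqrt t)^2\le L$ and $s=\Delta/(16C_1)$. If $t\le s$, we are done. Otherwise, there is $c_1>0$ such that
$$
\mathrm E|x_k(s)-x_\infty|\le Ce^{-2c_1\Delta}\qquad\text{for all }k\ge e^{\Delta/4}.
$$
Let $S=\{k:|x_k(s)-x_\infty|>e^{-c_1\Delta}\}$, and let $p=\mathbb P(Y_{t-s}\in S)$ for the chain started at $N$. The law $\mathbb P$ does not depend on the prompt. So Markov's inequality and (15) give
$$
\mathrm Ep\le Ce^{-c_1\Delta}+\mathbb P(Y_t\le e^{\Delta/4})\le Ce^{-c\Delta}.
$$
Apply Theorem 2 to the dynamics restarted at depth $s$. By (17),
$$
|x_N(t)-x_\infty|\le Ce^{-c_1\Delta}+Cp^{1/C}.
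$$
Jensen's inequality and $|\tilde x_N(t)-x_\infty|\le Ce^{-cs}$ finish the proof. ∎

## 4. Isotropic prompts: the probabilistic input

We now assume the hypotheses of Theorem 1 and take $N$ large. Put
$$
\ell_j=1+\log j,\qquad v_j=j^{-1/2}\ell_j^{-3/4},\qquad n=\lfloor L^{28}\rfloor,\qquad\eta=L^{-37}.
$$
The sequence $v$ is decreasing, and $|v|\le C$. For $u\in\mathbb R^N$, write $\xi(u)=\sum_iu_i\xi_i$.

Let $\mathcal U_0$ consist of the coordinate vectors, the rows $P_k$ of $P$, and $v$. Let $\mathcal U$ consist of $\mathcal U_0$ and all vectors supported in $\{1,\dots,n\}$.

Let $\tilde A$ be the attention matrix computed from the $\tilde x_j$. For $k\ge2$, put
$$
D_k=\sum_i\tilde A_{ki}\tilde x_i-\tilde m_k-\xi(P_k),
$$
and define
$$
\Theta(t)=\max_{i<k}\Big(\sqrt k\,|D_k|+|\mathcal K_t(\tilde x_k,\tilde x_i)-1|+|\mathcal K_t(\tilde x_k,x_i)-1|\Big).
$$

**Lemma 6.** For $t\le2L$, we have $|\tilde m_j|\le C/d$ and $|\tilde x_j-\xi_j|\le CL/d$. With probability at least $1-CL^{-1/2}$,
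$$
\int_0^{2L}\Theta\le\eta,\qquad|\langle\xi(u),\xi(u')\rangle-u\cdot u'|\le\eta|u||u'|\quad(u,u'\in\mathcal U_0). \tag{18}
$$
On this event, the second bound holds for all $u,u'\in\mathcal U$ with $L^{-9}$ in place of $\eta$.

*Proof.* Since $\mathcal K_t(-x,-y)=\mathcal K_t(x,y)$, uniqueness in (3) shows that $\mu_t$ is even. In particular it is centred, so we may replace $\mathcal K_t$ by $\mathcal K_t-1$ in the numerator of $\tilde m_j$. Also
$$
|\mathcal K_t(x,y)-1|\le C\int|\langle Bx,y\rangle|\,\nu_t(dB). \tag{19}
$$
Let $\Delta(t)=\int_0^t\|\tilde m_1\|_{L^\infty}$, which bounds $|\tilde x_j-\xi_j|$. By Cauchy–Schwarz,
$$
\dot\Delta\le C\sup_{|y|=1}\mathrm E\langle\tilde x_1,y\rangle^2\le C(d^{-1}+\Delta^2).
$$
Since $d\gg L^2$, this gives $\Delta\le CL/d$ and $\dot\Delta\le C/d$ on $[0,2L]$.

We use two moment bounds, valid for $p\ge2$. For a fixed vector $y$,
$$
\|\langle\xi_1,y\rangle\|_{L^p}\le C|y|\sqrt{p/d}.
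$$
For Hilbert-valued martingale differences $X_i$, Burkholder's inequality [4] gives
$$
\Big\|\sum_iX_i\Big\|_{L^p}\le p\Big(\sum_i\|X_i\|_{L^p}^2\Big)^{1/2}.
$$
Take $p=3L$.

The difference $\langle\xi(u),\xi(u')\rangle-u\cdot u'$ equals $\sum_iu_i\langle\xi_i,\sum_{k<i}u'_k\xi_k\rangle$ plus the same sum with $u$ and $u'$ exchanged. Its $L^p$ norm is therefore at most $Cp^{5/2}d^{-1/2}|u||u'|$. Markov's inequality and a union bound give the second part of (18), with failure probability at most $C/N$. The extension to $\mathcal U$ follows by expanding in coordinates, since $n\eta\le L^{-9}$.

For $i<k$, both $x_i(t)$ and $\tilde x_i(t)$ are independent of $\xi_k$. By (19), the last two terms in the definition of $\Theta$ have $L^{2p}$ norm at most $C\sqrt{L/d}$.

For the first term, fix $k$, and write $\mathcal K_i=\mathcal K_t(\tilde x_k,\tilde x_i)$ and $\bar{\mathcal K}=\sum_iP_{ki}\mathcal K_i\ge e^{-b}$. Then
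$$
\bar{\mathcal K}D_k=\sum_iP_{ki}\big[\mathcal K_i(\tilde x_i-\tilde m_k)-\xi_i\big]+(1-\bar{\mathcal K})\,\xi(P_k).
$$
Given $\xi_k$, the brackets are independent and centred. Their norms are at most $|\mathcal K_i-1|+CL/d$. Burkholder's and Hölder's inequalities give $\|\sqrt kD_k\|_{L^p}\le CL^{3/2}d^{-1/2}$.

Since $N^{2/p}\le C$, we obtain $\mathrm E\Theta(t)\le CL^{3/2}d^{-1/2}$. Integrate in $t$ and apply Markov's inequality. ∎

The rest of the proof is deterministic, on the event (18).

## 5. The dynamics creates a hemisphere

Define the *height* $H(t)=W(t)v$. It is a positive solution, and it will turn out to be close to $\langle x_j,\xi(v)\rangle$. We have $H_1\equiv1$ and
$$
H_j\ge v_j\ge L^{-1}j^{-1/2},\qquad(PH)_j\le CLH_j. \tag{20}
$$
The first bound is the minimum principle.

For the second, (11) gives $P^2\le CLP$ entrywise. Since $|r_k|\le1$,
$$
\tfrac d{dt}(PH)_j\le CL(PH)_j,\qquad\dot H_j\ge c(PH)_j-H_j.
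$$
The ratio $\rho=(PH)_j/H_j$ thus satisfies $\dot\rho\le CL\rho-c\rho^2$ and $\rho(0)\le CL$. Hence $\rho\le CL$.

We now separate each token from the surviving part of its own input. Put
$$
a_j^0=e^{-\int_0^tr_j},\qquad a_j=e^{-\int_0^t(r_j-\tilde r_j)},\qquad z_j=x_j-a_j\tilde x_j,\qquad\widehat W=W-\operatorname{diag}(a^0).
$$
For $t\le2L$, we have $a_j=a_j^0(1+O(L/d))$. Since $x_j$ and $\tilde x_j$ are unit vectors,
$$
|1-a_j|\le|z_j|\le1+a_j,\qquad|x_j-\tilde x_j|\le2|z_j|. \tag{21}
$$
Both $z$ and $\widehat W$ vanish at $t=0$. Direct differentiation gives
$$
\dot z=\mathcal Lz+F,\qquad F_k=\sum_iA_{ki}a_i\tilde x_i-a_k\tilde m_k, \tag{22}
$$
$$
\tfrac d{dt}\widehat W=\mathcal L\widehat W+f,\qquad f_{ki}=A_{ki}a_i^0. \tag{23}
$$
Write $f_k$ for row $k$ of $f$. Put $\varphi=C_2(L^{-5}+L\Theta)$, where $C_2$ is a large constant. Then $\int_0^{2L}\varphi\le CL^{-4}$.

**Proposition 7.** There is $M=M(b,\lambda)\ge1$ such that, for all $t\le2L$ and all $i,j$,
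$$
a_j\le3/2,\qquad|z_j|\le M\ell_j^{3/4}H_j, \tag{24}
$$
$$
|\langle x_j,\xi_i\rangle-W_{ji}|\le CL^{-4}, \tag{25}
$$
$$
H_j\le C(|z_j|+j^{-1/2})\le C,\qquad|F_j|\le Cj^{-1/2}+\varphi H_j, \tag{26}
$$
$$
-CL^{-2}\le r_j\le|z_j|+CL^{-4}\qquad(j\ge2), \tag{27}
$$
$$
H_j\ge\ell_j^{-3/4}\min\{j^{-1/2}e^{0.9t},\,(20M)^{-1}\}, \tag{28}
$$
$$
a_j\le Cj^Ce^{-t/2}. \tag{29}
$$

*Proof.* The inequalities (24) are strict at $t=0$. Assume they hold on $[0,T]$, with $T\le2L$. We derive (25)–(29) on $[0,T]$, and then recover (24) with strict inequalities. By continuity, this proves the proposition.

Take $N$ so large that $M\ell_N^{3/4}\le L$. Then $|z_j|\le LH_j$, and the constants $C,c$ below do not depend on $M$.

**Step 1: the source is almost a positive combination of inputs.** Put $g_k=f_k$ for $k\le n$, and $g_k=P_k$ for $k>n$. Then $g_k\in\mathcal U$, $g_k\ge0$, and $|g_k|\le Ck^{-1/2}\le CLH_k$. We claim that
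$$
|F_k-\xi(g_k)|+|f_k-g_k|\le\varphi H_k. \tag{30}
$$
For $k\le n$, the left side is at most $CL/d$, while $H_k\ge L^{-15}$.

For $k>n$, put $\omega_i=A_{ki}a_i-\tilde A_{ki}$. The Lipschitz bound on $\mathcal K_t$, together with (21) and (20), gives
$$
\|\omega\|_1\le C\big(|z_k|+(P|z|)_k\big)\le CL^2H_k,\qquad\|\omega\|_\infty\le C/k.
$$
Since $kH_k\ge L^{13}$, it follows that
$$
|\omega|\le CL(H_k/k)^{1/2}\le CL^{-5}H_k.
$$
For $i\ne l$ we have $|\langle\tilde x_i,\tilde x_l\rangle|\le2\eta$. Therefore
$$
\Big|\sum_i\omega_i\tilde x_i\Big|\le|\omega|+\sqrt{2\eta}\,\|\omega\|_1\le CL^{-5}H_k.
$$
Now
$$
F_k-\xi(P_k)=D_k+\sum_i\omega_i\tilde x_i+(1-a_k)\tilde m_k.
$$
The first term has norm at most $L\Theta H_k$, and the last has norm at most $CLH_k/d$. Finally,
$$
|f_k-P_k|\le|\omega|+C(L/d+\Theta)k^{-1/2}.
$$
This proves (30). Since $|\xi(u)|\le2|u|$ on $\mathcal U$, it also proves the bound on $F_j$ in (26).

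**Step 2: overlaps agree with rollout weights.** Let $u\in\mathcal U$. By (22) and (23), the quantity $\langle z_j,\xi(u)\rangle-(\widehat Wu)_j$ solves the linear equation with source $\langle F_k,\xi(u)\rangle-f_k\cdot u$. By (30) and Lemma 6, this source is at most $C\varphi H_k|u|$ in absolute value. So (6) gives
$$
|\langle z_j,\xi(u)\rangle-(\widehat Wu)_j|\le CL^{-4}H_j|u|.
$$
Taking $u=v$, we obtain
$$
H_j=a_j^0v_j+(\widehat Wv)_j\le C(v_j+|z_j|)+CL^{-4}H_j.
$$
This proves the rest of (26). Adding the contribution of $a_j\tilde x_j$ and using Lemma 6, we get
$$
|\langle x_j,\xi(u)\rangle-(Wu)_j|\le CL^{-4}|u|\qquad(u\in\mathcal U). \tag{31}
$$
In particular, (25) holds.

**Step 3: inner products are almost nonnegative.** Fix $(t,j)$. Since $W$ and $g_k(s)$ are nonnegative, (30) and (31) give
$$
\langle x_j(t),F_k(s)\rangle\ge-\big(CL^{-3}+\varphi(s)\big)H_k(s).
$$
By (6), $\langle x_j(t),z_l(t)\rangle\ge-CL^{-2}$ for every $l$. By (25), $\langle x_j,a_l\tilde x_l\rangle\ge-CL^{-4}$. Hence $r_j\ge-CL^{-2}$, and so $a_j\le e^{C/L}<3/2$.

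For $i<j$ we have $W_{ij}=0$, so (25) gives $|\langle x_i,\tilde x_j\rangle|\le CL^{-4}$. Thus, for $j\ge2$,
$$
r_j=\langle m_j,z_j\rangle+a_j\langle m_j,\tilde x_j\rangle\le|z_j|+CL^{-4}.
$$
This proves (27).

**Step 4: small heights grow.** Suppose $\min_{k\le j}H_k<\ell_j^{-3/4}/(20M)$, and let $k$ attain this minimum. Then $k\ne1$, and (24) gives $|z_k|\le1/20$. By (27), $r_k\le1/10$, so
$$
\dot H_k\ge(1-r_k)H_k\ge0.9H_k.
$$
The minimum starts at $v_j$ and is nondecreasing. This proves (28).

**Step 5: early tokens forget their inputs.** By (11), $\sum_kA_{jk}(j-k)\ge c(j-1)$. So $(Y_s-1)e^{cs}$ is an $\mathbb A$-supermartingale, and (7) gives $W_{j1}(t)\ge1-je^{-ct}$.

For $t\ge C\ell_j$, (25) then gives $\langle x_l,\xi_1\rangle\ge0.9$ for all $l\le j$. Consequently $r_j\ge2(0.9)^2-1>1/2$. Together with $a_j\le3/2$, this proves (29).

**Step 6: closing the argument.** For $k\le n$, (29) gives
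$$
|g_k(s)|\le C\min\{k^{-1/2},k^Ce^{-s/2}\}\le Ce^{-cs}.
$$
Hence, for every $k$,
$$
|g_k(s)|\le C\min\{k^{-1/2},\,e^{-cs}+n^{-1/2}\}.
$$
By (30), (20) and (28), for $k\le j$,
$$
\frac{|F_k(s)|}{H_k(s)}\le\varphi(s)+C\ell_j^{3/4}\min\big\{1,\ e^{-0.9s}+M(e^{-cs}+n^{-1/2})\big\}.
$$
Apply (6), splitting the integral at a constant $s_1$. This gives
$$
|z_j|\le\ell_j^{3/4}H_j\Big(C(1+s_1)+CMe^{-cs_1}+CMLn^{-1/2}\Big).
$$
Choose $s_1$ with $Ce^{-cs_1}\le1/4$, and then choose $M\ge4C(1+s_1)$. For large $N$, the last factor is less than $M$. ∎

## 6. Proof of Theorem 1

From now on, constants may depend on $M$.

Consider the chain started at $(t,j)$, where $t\le2L$ and $\log j\le3t/2$. Let $\tau$ be as in (13). The chain only jumps down, so $\log Y_s\le\frac32(t-s)$ for all $s\le\tau$. By (26) and (28), Lemma 4 applies with
$$
h=H/C,\qquad\alpha=c\,\ell_j^{-3/4}. \tag{32}
$$

### 6.1 Collapse after depth $\log N$

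Take $t=L+L^{0.9}$. For every $j$, Lemma 4 and (16) give
$$
\mathbb A(Y_t\ne1)\le\mathbb A(Y_\tau\ne1)\le CLe^{-cL^{0.8}}.
$$
By (7) and (25), $\min_j\langle x_j(t),\xi_1\rangle\ge1-CL^{-4}$. The minimum principle extends this to all later depths. This is the first half of (ii).

### 6.2 The middle is lost

Let $t\le2L$. By (23), column $i$ of $\widehat W$ has source $A_{ki}a_i^0$. It vanishes for $k<i$. For $k\ge i$, it is at most
$$
\frac{Ca_i}{k}\le\frac{Ca_i}{kv_k}H_k\le Ca_i\,i^{-1/2}\ell_i^{3/4}H_k.
$$
By (24) and (29), $\int_0^{2L}a_i\le C\ell_i$. So (6) and (26) give $W_{ji}\le Ci^{-1/2}\ell_i^{7/4}$ for $j\ne i$. Now (25) proves (i) for $t\le2L$.

For $t\ge2L$, use Section 6.1 and the bound $|\langle\xi_1,\xi_i\rangle|\le\eta$ for $i\ge2$. The case $i=1$ is trivial.

### 6.3 No collapse before depth $\log N$

We show that paths reaching token 1 at a large depth carry little weight. Paths reaching it at a bounded depth could equally have reached token 2.

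Let $s_0$ be a large constant. For $s_0\le t\le L$ and the chain started at $(t,j)$, define
$$
U_j(t)=W_{j1}(t,s_0),\qquad V_j(t)=\mathbb E_{\mathbb A}\big[e^{\mathcal E_{t-s_0}};\,Y_{t-s_0}=1,\ Y_\tau=1\big].
$$
Then $0\le V_j\le U_j\le H_j\le C$, and $U(s_0)=V(s_0)$.

If $\log j\ge3t/2$, then $V_j(t)=0$. Conditioning on the first ring shows that $V_j$ is absolutely continuous, and that $\dot V_j=(\mathcal LV)_j$ when $\log j<3t/2$. Hence
$$
\tfrac d{dt}(U-V)_j=\big(\mathcal L(U-V)\big)_j+(AV)_j\,\mathbf 1_{\{\log j\ge3t/2\}}. \tag{33}
$$

Since $r_1=1$, the process $\mathcal E$ is constant once $Y$ reaches $1$. Thus $V_j\le\mathbb E_{\mathbb A}[e^{\mathcal E_\tau};Y_\tau=1]$. By Lemma 4, (32) and (15),
$$
V_j(t)\le C\ell_j\exp\Big(-c\,\ell_j^{-3/4}\big(\sqrt{(\log j-C)_+}-\sqrt t\,\big)_+^2\Big). \tag{34}
$$
In particular, $V_N(t)\le CLe^{-cL^{0.05}}\le1/4$ for $t\le L-L^{0.9}$.

We next bound the source in (33) at depth $s$. For $e^{5s/4}\le k<e^{3s/2}$, (34) gives $V_k(s)\le Cse^{-cs^{1/4}}$. For smaller $k$, use $V_k\le C$. If $j=Re^{3s/2}$ with $R\ge1$, then (11) gives
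$$
(AV)_j(s)\le\frac Cj\sum_{k<e^{3s/2}}V_k(s)\le\frac{Cs\,e^{-cs^{1/4}}}R.
$$
On the other hand, $\ell_j\le Cs\sqrt R$, so (28) gives $H_j(s)\ge c/(sR)$. By (6), started at $s_0$,
$$
U_N(t)-V_N(t)\le C\int_{s_0}^\infty s^2e^{-cs^{1/4}}ds.
$$
Fix $s_0$ so that the right side is at most $1/4$. Then $U_N(t)\le1/2$ for $s_0\le t\le L-L^{0.9}$.

There is a constant $C_0$ such that
$$
W_{k1}(s)\le C_0W_{k2}(s)\qquad(k\ge2,\ s\le s_0). \tag{35}
$$
For $k=2$, this follows from $W_{21}\le H_2\le C$ and $W_{22}\ge e^{-s_0}$. On the indices $k\ge3$, the two columns solve the same order-preserving linear system with zero initial data. Their sources are $A_{k1}+A_{k2}W_{21}\le C/k$ and $A_{k2}W_{22}\ge ce^{-s_0}/k$, respectively. This proves (35).

Since $W(t)=W(t,s_0)W(s_0)$, we conclude that
$$
W_{N1}(t)\le\tfrac12+C_0W_{N2}(t)\qquad(t\le L-L^{0.9}).
$$
For $t\le s_0$ this is already contained in (35). By (25) and (18),
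$$
\langle x_N(t),\xi_1-C_0\xi_2\rangle\le\tfrac12+o(1),\qquad\langle\xi_1,\xi_1-C_0\xi_2\rangle=1+o(1).
$$
Hence $|x_N(t)-\xi_1|\ge1/(3+3C_0)$. This completes (ii).

### 6.4 Persistence of the last token

By (21) and Lemma 6, it suffices to show that $|z_N|=o(1)$ uniformly for $t\le(c_b-\varepsilon)L$.

**General $b$.** Put $y_j=(\sigma_j+2\Lambda)^{-1/2}$. By (14), (27) and $A\le e^{2b}P$,
$$
\mathcal Ly\le(2e^{2b}+CL^{-2})y.
$$
Since $v\le Cy$, we obtain $|z_N|\le LH_N\le CLN^{-1/2}\exp(2e^{2b}t)$. This tends to zero for $t\le(e^{-2b}/4-\varepsilon)L$.

**The case $b\le1/24$.** Here and in Section 6.5 we use barriers of Fisher–KPP type [2] in the variable $\log j$. The function $\log\mathcal K_t$ is $b$-Lipschitz in its first argument. So (21) and the definition of $\Theta$ give
$$
|\log(A_{jk}/P_{jk})|\le\min\{2b,\ 4b|z_j|+C\Theta\}\qquad(k<j). \tag{36}
$$
For large constants $R_0=R_0(\varepsilon)$ and $C_3$, put
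$$
R(t)=R_0\exp\Big((4+\varepsilon)t+C_3\int_0^t\varphi\Big),\qquad\chi_j=\min\Big\{1,\sqrt{R/\sigma_{j+1}}\Big\},\qquad\Phi=\max_j\frac{|z_j|}{\chi_j}.
$$
We have $\Phi(0)=0$. Suppose $5/2<\Phi\le3$, and let $j$ attain the maximum. Since $|z_j|\le5/2$, we have $\chi_j<1$. Hence $\sigma_{j+1}>R_0$ and $j^{-1/2}\le CR_0^{-1/2}|z_j|$. By (12),
$$
(P\chi)_j\le\frac1{\sigma_j}\int_0^{\sigma_{j+1}}\min\{1,\sqrt{R/x}\}\,dx=\frac{\sigma_{j+1}}{\sigma_j}\,\chi_j(2-\chi_j).
$$
Since $b\le1/24$,
$$
e^{4b|z_j|}(2-\chi_j)\le e^{\chi_j/2}(2-\chi_j)\le2.
$$
Combining these bounds with (22), (26), (27) and (36), we obtain
$$
\tfrac d{dt}|z_j|\le(A|z|)_j-r_j|z_j|+|F_j|\le\big(2+CR_0^{-1/2}+CL^{-2}+C\varphi\big)|z_j|.
$$
On the other hand, $\dot\chi_j/\chi_j=2+\varepsilon/2+C_3\varphi/2$. So $\dot\Phi\le0$ when $R_0$, $C_3$ and $N$ are large.

It follows that $\Phi\le5/2$ on $[0,2L]$. Thus $|z_N|\le C\sqrt{R_0}\,N^{-1/2}e^{(2+\varepsilon/2)t}$, which tends to zero for $t\le(1/4-\varepsilon)L$.

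### 6.5 Loss of the last token

Let $b$ be arbitrary. We may assume that $\varepsilon$ is small. Put $\gamma=4(1-\varepsilon)$, and solve
$$
\gamma\psi''+\gamma\psi'+\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=-1/\gamma.
$$
Since $\gamma<4$, the solution oscillates and has a first positive zero $y_*$. Redefine $\psi$ to be $1$ on $[-\infty,0]$ and $0$ on $[y_*,\infty)$. Put
$$
\bar\psi(y)=\int_0^\infty e^{-x}\psi(y-x)\,dx.
$$
On $[0,y_*]$, both $\bar\psi$ and $-\gamma\psi'$ solve $u'=\psi-u$ with $u(0)=1$, so they coincide. Hence $\psi$ is nonincreasing, and
$$
\psi\le\bar\psi,\qquad-\gamma\psi'\le\bar\psi.
$$

Call a depth *good* if $\Theta\le1/L$ there. Let $\vartheta(t)$ be the measure of the set of good depths in $[0,t]$. By (18), $\vartheta(t)\ge t-1$ for $t\le2L$. Put
$$
y_k=\log\sigma_k-(1-\varepsilon)\gamma\,\vartheta(t),\qquad h_k=\psi(y_k),\qquad\Psi=\max_k\frac{h_k}{H_k}.
$$
By (12), $(Ph)_k\ge\bar\psi(y_k)$ for $k\ge2$. Only boundedly many $h_k(0)$ are nonzero, so $\Psi(0)$ is bounded independently of $N$.

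Suppose $\Psi\ge L^{3/4}/\delta$, where $\delta=\delta(\varepsilon,b,\lambda)$ is small, and let $k$ attain the maximum. Then $H_k\le\delta L^{-3/4}$. So $k\ne1$, and (24) gives $|z_k|\le2M\delta$. By (27), $r_k\le\varepsilon/2$.

At a good depth, (36) gives $A_{ki}\ge(1-\varepsilon/2)P_{ki}$. Therefore
$$
\Psi\dot H_k\ge(Ah)_k-r_kh_k\ge(1-\varepsilon)\bar\psi(y_k)\ge\dot h_k.
$$
At almost every other depth, $\dot h_k=0$. There $\Psi\dot H_k\ge(Ah)_k-h_k\ge0$, because $h$ is nonincreasing in the index. In both cases $\dot\Psi\le0$. Thus $\Psi\le L^{3/4}/\delta$ on $[0,2L]$.

Put
$$
t_*=1+\frac{\log\sigma_N}{4(1-\varepsilon)^2}.
$$
On $[t_*,2L]$ we have $h\equiv1$, so $H_k\ge\delta L^{-3/4}$ for every $k$. Since $H_N\le C$,
$$
r_N=\frac{(AH)_N}{H_N}-\frac d{dt}\log H_N\ge c\delta L^{-3/4}-\frac d{dt}\log H_N.
$$
For $t_*+\varepsilon L\le t\le2L$, this gives
$$
\int_{t_*}^tr_N\ge c\delta\varepsilon L^{1/4}-\log(CL^{3/4}/\delta)\longrightarrow\infty.
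$$
Since $a_N^0(t_*)\le2$, we get $W_{NN}(t)=a_N^0(t)=o(1)$. By (25), $\langle x_N(t),\xi_N\rangle=o(1)$ uniformly in this range. For $t\ge2L$, the same conclusion follows from Section 6.1 and (18).

As $\varepsilon$ is arbitrary, this completes (iii) and the proof of Theorem 1. ∎
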